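\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
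\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\zdim}{zdim}
\DeclareMathOperator{\wid}{wd}
\numberwithin{equation}{section}

\begin{document}
\title[Algebraicity and sections of tropicalizations]{A characterization of algebraic subvarieties of toric varieties by sections of their non-archimedean tropicalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14T20; Secondary 14G22, 14M25}
\keywords{tropical geometry, Berkovich spaces, algebraization, extension of analytic sets}

\begin{abstract}
We give tropical criteria for an irreducible closed analytic subvariety of dimension $d$ of a toric variety over a non-archimedean field to be algebraic. Mikami proved algebraicity when the whole tropicalization is a finite union of polyhedra. We show that it suffices for the tropicalization to be finite along $d$ independent curve sections through one regular point, or along two transversal hyperplanes, or to have bounded coordinate slices through one point, or to have weighted volume $O(R^d)$ in balls of radius $R$. Examples show that these criteria are sharp. The proofs rest on a non-archimedean analogue of Bishop's extension theorem.
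\end{abstract}
\maketitle

\section{Introduction}

This paper asks how much of the tropicalization of an analytic subvariety of a toric variety one has to know in order to conclude that the subvariety is algebraic. We shall see that a one-dimensional part is enough.

We begin with the notation. Let $K$ be a field which is complete for a non-trivial non-archimedean absolute value. We write $\T:=(\G_m^n)^{\an}$ for the Berkovich analytic torus, and
$$\Trop\colon\T\to\R^n,\qquad x\mapsto(-\log|x_1|,\dots,-\log|x_n|)$$
for the tropicalization map. Let $Y_\Sigma$ be a normal toric variety over $K$, and $X\subset Y_\Sigma^{\an}$ an irreducible Zariski closed analytic subvariety of dimension $d\geq1$. Exactly one torus orbit meets $X$ in a dense subset. We identify this orbit with $\G_m^n$, and put
$$T:=\Trop(X\cap\T)\subset\R^n .$$
We call $X$ \emph{algebraic} if it is the analytification of a closed subvariety of $Y_\Sigma$.

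By a theorem of Gubler \cite[Theorem 1.1]{Gub07}, $T$ is a locally finite union of $d$-dimensional polyhedra. The union is finite when $X$ is algebraic, by Bieri and Groves \cite[Theorem A]{BG84}. Mikami proved the converse: if $T$ is a finite union of polyhedra, then $X$ is algebraic \cite[Theorem 1.1]{Mik17}.

We replace the finiteness of $T$ by weaker conditions, which involve the following notions. An affine subspace of $\R^n$ is \emph{rational} if it is parallel to a linear subspace defined over $\Q$. A point $a\in T$ is \emph{regular} if $T$ agrees near $a$ with a $d$-dimensional affine subspace, whose direction is then the \emph{tangent space} at $a$.
\begin{itemize}
\item A \emph{finite curve section} of $T$ is a connected component of $T\cap\Trop(Y)$ which is a finite union of segments and half-lines. Here $Y\subset\G_m^n$ is any closed algebraic subvariety of pure codimension $d-1$ over a complete extension of $K$. For instance, $\Trop(Y)$ may be any rational affine subspace of codimension $d-1$.
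\item For $a\in\R^n$ and a $d$-element subset $I\subset\{1,\dots,n\}$, we define the \emph{slice}
$$T_I(a):=\{w\in T\mid w_i=a_i\text{ for all }i\in I\}.$$
\item $\Vol_X(R)$ is the $d$-dimensional volume of the part of $T$ in the ball of radius $R$, each cell being weighted by its tropical multiplicity times the covolume of its lattice; see Section 4.
\end{itemize}

Our main result is the following.

\begin{thm}\label{main}
For $X$ and $T$ as above, the following are equivalent.
\begin{enumerate}
\item $X$ is algebraic.
\item For some regular point $a\in T$, the directions in which finite curve sections leave $a$ span the tangent space at $a$.
\item For some $a\in\R^n$, the $\binom nd$ slices $T_I(a)$ are bounded.
\item $\liminf_{R\to\infty}R^{-d}\Vol_X(R)<\infty$.
\end{enumerate}
\end{thm}

Each of (2), (3), (4) follows from the finiteness of $T$ as a weighted complex, and (2) and (3) impose nothing on $T$ outside a few sections. The method of proof also gives the following tests.

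\begin{cor}\label{cor}
The subvariety $X$ is algebraic in each of the following cases.
\begin{enumerate}
\item[(i)] $d\geq2$, and there are rational affine hyperplanes $H_1,H_2$ such that $H_1\cap H_2$ has codimension two and meets $T$ transversally at some regular point, and $T\cap H_1$, $T\cap H_2$ are finite unions of polyhedra of dimension at most $d-1$.
\item[(ii)] Some slice $T_{I_0}(a)$ contains a regular point whose tangent space projects isomorphically onto $\R^{I_0}$, and the $d(n-d)+1$ slices $T_I(a)$ with $\#(I\cap I_0)\geq d-1$ are bounded.
\end{enumerate}
\end{cor}

Thus two hyperplane sections suffice in every codimension. All of these criteria depend on an extension theorem in which no toric structure appears. Let $\fY$ be a separated quasi-compact admissible formal scheme over the valuation ring of $K$. Let $\fY^{\an}$ be its generic fiber, and $\red$ the reduction map to its special fiber.

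\begin{thm}\label{bishop}
Let $D\subset\fY^{\an}$ be Zariski closed, and let $X\subset\fY^{\an}\setminus D$ be a Zariski closed analytic subvariety of pure dimension $d$. Put
$$S(X):=\{x\in X\mid\dim\overline{\{\red(x)\}}=d\}.$$
Then the following are equivalent.
\begin{enumerate}
\item[(a)] The closure of $X$ in $\fY^{\an}$ is Zariski closed.
\item[(b)] $S(X)$ is finite.
\item[(c)] $S(X)$ is contained in a compact subset of $X$.
\end{enumerate}
\end{thm}

The set $S(X)$ carries the Chambert-Loir measure \cite{CL06} of an ample line bundle on $\fY$, so (b) says that $X$ has finite volume. Theorem \ref{bishop} is therefore an analogue of Bishop's theorem \cite{Bis64}, and (4) is an analogue of Stoll's criterion \cite{Sto64}. Condition (c) is automatic when $\dim D<d$; this case is L\"utkebohmert's Remmert--Stein theorem \cite{Lut74}.

For $1\leq d<n$, the criteria are sharp in the following sense (Examples \ref{ex1} and \ref{ex2}). In (2), $d-1$ independent directions are not enough. In Corollary \ref{cor} (i), one hyperplane is not enough. No slice can be omitted from (3) or from Corollary \ref{cor} (ii). In (4), the weights cannot be dropped, and $R^d$ cannot be replaced by $R^d\omega(R)$ for any $\omega(R)\to\infty$.

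One might also expect that the slices in (3) can be translated independently, or at least that sufficiently many general slices detect algebraicity. This holds for $d=1$ and $d=n-1$, and fails in every dimension in between.

\begin{thm}\label{avoid}
Let $2\leq d\leq n-2$, and let $V_1,\dots,V_m\subset\R^n$ be rational linear subspaces of codimension $d$. For almost all $(a_1,\dots,a_m)\in(\R^n)^m$, there is a non-algebraic irreducible Zariski closed analytic subvariety of $\T$ of dimension $d$ whose tropicalization meets none of the $a_i+V_i$.
\end{thm}

We do not know whether some special family of fewer than $\binom nd$ affine subspaces of codimension $d$, fixed independently of $X$, can replace the family in (3).

Over the complex numbers, Madani, L.\ Nisse and M.\ Nisse \cite{MNN14} and M.\ Nisse \cite{Nis26} studied algebraicity when the logarithmic limit set is a finite rational polyhedron of dimension $d-1$. Over $K$, such hypotheses are covered by Remark \ref{limit}. For complex criteria in terms of linear subspaces, see \cite{Rud68} and \cite{Two90}. A non-archimedean criterion of a different kind, based on definability, is due to Oswal \cite{Osw25}.

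Here is the plan of the paper. Section 2 collects facts on Berkovich spaces. In Section 3, we prove Theorem \ref{bishop} by projecting onto hypersurfaces, as in \cite{Pay09} and \cite{Mik17}, but with linear instead of monomial projections. In Section 4, we treat slices and volumes. In Section 5, we treat curve sections and prove Theorem \ref{main} and Corollary \ref{cor}. Section 6 contains the examples and the proof of Theorem \ref{avoid}.

\section{Preliminaries on Berkovich spaces}

Analytic spaces are those of Berkovich \cite{Ber90}. A \emph{closed subvariety} of an analytic space is a Zariski closed subset with its reduced structure. We write $K^\circ$ for the valuation ring, $k$ for the residue field, $\val:=-\log|\cdot|$, and $\B^N$ for the closed unit polydisc. For a complete extension $L/K$, the map $Z_L\to Z$ is surjective and topologically proper. In particular, base extension does not change tropicalizations. The map $\Trop\colon\T\to\R^n$ is topologically proper. We use the following standard facts.

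\smallskip
\noindent\textbf{Dimension} (\cite[Chapter 1]{Duc18}). For a point $x$, let $d_K(x)$ be the sum of the residue transcendence degree and the relative rational rank of $\cH(x)/K$. It is additive in towers, and $\dim Z=\sup_{x\in Z}d_K(x)$. Pure dimension is preserved by base extension and by passing to analytic domains. If $Z$ has pure dimension $e$, then the fiber of a morphism $Z\to\T$ over the Gauss point is empty or of pure dimension $e-n$. (The upper bound follows from additivity, and the lower bound from Krull's theorem after base extension.)

\smallskip
\noindent\textbf{Irreducible components} (\cite{Con99}, \cite[Section 1.5, Proposition 2.7.16]{Duc18}). They form a locally finite family and commute with analytification. In an irreducible space, a proper Zariski closed subset has smaller dimension, and its complement is dense and irreducible.

\smallskip
\noindent\textbf{Reduction} (\cite[Sections 6.3 and 7.1.5]{BGR84}, \cite[Proposition 2.4.4]{Ber90}). Let $Z$ be strictly affinoid, with canonical reduction $\widetilde Z$. Then $\dim\widetilde Z=\dim Z$, and $\widetilde Z$ is pure-dimensional if $Z$ is. The map $Z\to\widetilde Z$ is surjective, and each generic point has a single preimage. If $K$ is algebraically closed, $Z(K)\to\widetilde Z(k)$ is surjective. A morphism of strictly affinoid spaces is finite if and only if its reduction is finite, and then it is integral on power-bounded elements.

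\smallskip
In the next two lemmas, the ambient space is either $\B^N$, with $\cA$ the Tate algebra, or $\T$, with $\cA$ the Laurent polynomial ring. For a subset $Z$, let $I(Z)\subset\cA$ be the ideal of the functions vanishing on $Z$, and put $\zdim Z:=\dim\cA/I(Z)$.

\begin{lem}\label{zdim}
Let $X$ be an irreducible closed subvariety of an open subset of the ambient space, $V\subset X$ a non-empty affinoid domain, and $L/K$ a complete extension. Then $\zdim X=\zdim V=\zdim V_L$.
\end{lem}
\begin{proof}
Since $\dim V=\dim X$, we have $I(V)=I(X)$. Let $f\in I(V_L)$. Some power $f^r$ is zero in $\cO(V)\widehat\otimes_KL$. Its coefficients lie in a closed $K$-subspace of $L$ of countable type, which has a Schauder basis $(e_j)$ by \cite[Section 2.7]{BGR84}. Write $f^r=\sum f_je_j$ with $f_j\in\cA$; for Laurent polynomials we take a finite basis. Each $f_j$ is zero in $\cO(V)$. As ideals of Tate algebras are closed, $f^r\in I(V)\cA_L$. So $I(V_L)$ is the radical of $I(V)\cA_L$.
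\end{proof}

\begin{lem}\label{descent}
Let $X$ be a closed subvariety of pure dimension $d$ of $\B^N\setminus D$, where $D$ is Zariski closed (resp.\ of $\T$). Then the closure of $X$ in $\B^N$ is Zariski closed (resp.\ $X$ is algebraic) if and only if $\zdim X\leq d$. This holds for $X$ if it holds for $X_L$, for some complete extension $L/K$.
\end{lem}
\begin{proof}
Put $D:=\emptyset$ for the torus. The condition is clearly necessary. If it holds, then $X$ is a union of irreducible components of $V(I(X))\setminus D$. These are finite in number, and each is dense in an irreducible component of $V(I(X))$. This proves sufficiency. If $\zdim X_L\leq d$, then $X_L$, and hence $X$, has finitely many irreducible components. Apply Lemma \ref{zdim} to each component of $X$.
\end{proof}

\section{Extension of analytic subvarieties}

In this section, we prove Theorem \ref{bishop}.

\begin{lem}\label{finite}
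Let $V\to\fY^{\an}$ be a morphism from a compact strictly analytic space of dimension at most $d$. Then $\dim\overline{\{\red(x)\}}\leq d$ for all $x\in V$, with equality for only finitely many $x$.
\end{lem}
\begin{proof}
We may assume that $V$ is strictly affinoid and maps to an affine chart. Then $\red$ factors through $\widetilde V$, which has dimension at most $d$. In the case of equality, $x$ lies over a generic point of $\widetilde V$.
\end{proof}

Next we treat hypersurfaces. Let $\eta$ be the Gauss point of $\B^d$, and $K\langle y\rangle:=\cO(\B^d)$.

\begin{lem}\label{hyper}
Let $Z\subset\B^d\times\A^{1,\an}$ be a closed subvariety of pure dimension $d$ whose fiber over $\eta$ is finite. Then some non-zero polynomial in $K\langle y\rangle[s]$ vanishes on $Z$.
\end{lem}
\begin{proof}
Fix $r\in|K^\times|$ with $r>1$, and put $U_m:=\{|s|\leq r^m\}$. Tate algebras are factorial, so the ideal of $Z\cap U_m$ has a generator $F_m$. On $U_m$, we have $F_{m+1}=u_mF_m$ for a unit $u_m$. Dividing $F_{m+1}$ by $u_m(y,0)$ successively, we arrange that $u_m(y,0)=1$. Then $|u_m-1|<r^{j-m}$ on $U_j$ for $j\leq m$. Hence the $F_m$ converge to a function $F=\sum c_j(y)s^j$ with zero set $Z$.

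The entire function $\sum c_j(\eta)s^j$ over $\cH(\eta)$ has finitely many zeros. By its Newton polygon, it is a polynomial. Since $c_j(\eta)=0$ implies $c_j=0$, the function $F$ is a polynomial in $s$.
\end{proof}

\begin{prp}\label{disc}
Let $X$ be a closed subvariety of pure dimension $d$ of $\B^N\setminus D$. Suppose that $S(X)$, defined by the reduction $\B^N\to\A^N_k$, is finite. Then $\zdim X\leq d$.
\end{prp}
\begin{proof}
For a complete extension $L/K$, the set $S(X_L)$ lies over $S(X)$. So it is contained in a compact subset of $X_L$, and is finite by Lemma \ref{finite}. By Lemma \ref{descent}, we may assume that $K$ is algebraically closed and $k$ is uncountable. As $X$ is the union of the sets $X\setminus V(g)$ for finitely many generators $g$ of $I(D)$, we may also assume that $D=V(g)$.

We first choose a projection. Fix $r\in|K^\times|$ with $r>1$. For $m\geq1$, the set $X_m:=X\cap\{|g|\geq r^{-m}\}$ is strictly affinoid, and the Zariski closure $W_m\subset\A^N_k$ of $\red(X_m)$ has dimension at most $d$. On each of the countably many irreducible components of $X$, choose a smooth $K$-point of $X$. Its tangent space reduces to a $d$-dimensional linear subspace of $\A^N_k$. A general linear map $\A^N_k\to\A^d_k$ is finite on any given closed subset of dimension at most $d$. Since $k$ is uncountable, one linear map is finite on all the $W_m$ and on all these subspaces. Lift it to a linear map $p\colon\B^N\to\B^d$ over $K^\circ$. Then $p|_X$ is \'etale at the chosen points. It follows that
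\begin{equation}\label{nzd}
c\circ p\text{ is not a zero divisor in }\cO(X)\text{ for any non-zero }c\in K\langle y\rangle.
\end{equation}

Let $z_1,\dots,z_N$ be the coordinates, and let $h$ be one of the functions
$$1/g,\quad 1/g+z_1,\quad\dots,\quad 1/g+z_N .$$
Then $X_m=X\cap\{|h|\leq r^m\}$, and $(z,h)$ is a closed immersion of $X_m$ into $\B^N\times\{|s|\leq r^m\}$. Its reduction is finite and lands in $W_m\times\A^1_k$, which is finite over $\A^d_k\times\A^1_k$. Hence $X_m$ is finite over $\B^d\times\{|s|\leq r^m\}$ for every $m$. In other words,
$$(p,h)\colon X\to\B^d\times\A^{1,\an}$$
is finite, and its image is a closed subvariety of pure dimension $d$. The fiber of this image over $\eta$ is finite, because $X\cap p^{-1}(\eta)\subset S(X)$. By Lemma \ref{hyper}, the element $h$ of $\cO(X)\otimes_{K\langle y\rangle}\operatorname{Frac}K\langle y\rangle$ is integral over $\operatorname{Frac}K\langle y\rangle$.

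Taking differences, the same holds for each $z_i$. So there are non-zero $P_i\in K\langle y\rangle[s]$ with $P_i(p(z),z_i)\in I(X)$. Let $c$ be the product of their leading coefficients. If $x\in V(I(X))$ and $c(p(x))\neq0$, then $\cH(x)$ is finite over $\cH(p(x))$, so $d_K(x)\leq d$. By \eqref{nzd}, $c\circ p$ vanishes on no irreducible component of $V(I(X))$. Hence $\dim V(I(X))\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bishop}]
Lemma \ref{finite} shows that each of (a) and (c) implies (b), and (b) implies (c) trivially. Assume (b). Cover $\fY$ by finitely many affine opens $\fY_i$, and embed each as a closed formal subscheme of a formal affine space. By Proposition \ref{disc} and Lemma \ref{descent}, the closure $\overline X_i$ of $X\cap\fY_i^{\an}$ is Zariski closed in $\fY_i^{\an}$. It has pure dimension $d$, and $\dim(\overline X_i\cap D)<d$. So for every affinoid domain $U\subset\fY_i^{\an}$, the set $\overline X_i\cap U$ is the closure of $X\cap U$. Therefore the $\overline X_i$ glue to a closed subvariety, which gives (a).
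\end{proof}

Combining the theorem with GAGA for proper schemes \cite[Section 3.4]{Ber90}, we obtain:

\begin{cor}\label{gaga}
Let $\mathcal Y$ be a proper flat $K^\circ$-scheme, $U\subset\mathcal Y_K$ an open subscheme, and $X\subset U^{\an}$ a closed subvariety of pure dimension $d$. Then $X$ is algebraic if and only if $S(X)$ is contained in a compact subset of $X$.
\end{cor}

\section{Slices and volumes of tropicalizations}

Throughout this section, $X\subset\T$ is a closed subvariety of pure dimension $d\geq1$, possibly reducible, and $T:=\Trop(X)$.

\begin{thm}\label{fan}
Let $\Delta$ be a complete rational fan of strongly convex cones in $\R^n$, and $a\in\R^n$. If $T\cap(a+\tau)$ is bounded for every $(n-d)$-dimensional cone $\tau\in\Delta$, then $X$ is algebraic.
\end{thm}
\begin{proof}
By Lemma \ref{descent}, we may extend $K$ and translate $X$ so that $a=0$. Let $\mathcal Y$ be the proper toric scheme over $K^\circ$ with fan $\Delta$. If $\Trop(x)$ lies in the relative interior of $\tau\in\Delta$, then $\red(x)$ lies in the corresponding orbit of $\mathcal Y_k$, which has dimension $n-\dim\tau$. For $x\in S(X)$, this forces $\dim\tau\leq n-d$. Hence $\Trop(S(X))$ is bounded. Since $\Trop$ is proper, Corollary \ref{gaga} applies.
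\end{proof}

\begin{rem}\label{limit}
The logarithmic limit set of $X$ is the compact set of limits of $w/\|w\|$ for $w\in T$, $\|w\|\to\infty$. If it misses a single linear subspace $V$ of codimension $d$, then $X$ is algebraic. Indeed, take $n$ linear forms vanishing on $V$, any $d$ of which are independent, and perturb them slightly to $n$ independent rational forms. The common kernel of any $d$ of these still misses the limit set. So Theorem \ref{fan} applies to the fan which they cut out.
\end{rem}

We turn to volumes. Write $T$ as the support of a locally finite polyhedral complex of pure dimension $d$. The affine span of each $d$-dimensional cell $P$ is rational. Orient $P$, and let $\xi_P\in\bigwedge^d\Z^n$ be the wedge product of a positive basis of the lattice of integer vectors parallel to $P$. Its Euclidean norm $\|\xi_P\|$ is the covolume of that lattice. If the complex is fine enough, each $P$ has a tropical multiplicity $m_P\in\Z_{>0}$, and the balancing condition holds: for each $(d-1)$-dimensional cell $Q$,
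\begin{equation}\label{bal}
\sum_{P\supset Q}\pm m_P\,\xi_P=0,
\end{equation}
where the signs are the incidence numbers. This is a theorem of Chambert-Loir and Ducros \cite[Th\'eor\`eme 3.6.1]{CD12}, applied to the parts of $X$ over large cubes; see also \cite[Proposition 7.9]{Gub16} and \cite{GJR21}. With $B_R$ the open ball of radius $R$ about $0$, we define
$$\Vol_X(R):=\sum_Pm_P\|\xi_P\|\vol_d(P\cap B_R).$$
For a smooth function $u$ on $\R^n$, consider the Monge--Amp\`ere measure
$$\mu_u:=\sum_Pm_P\|\xi_P\|\,\det\Hess(u|_P)\,\vol_d|_P ,$$
where the Hessian is taken in orthonormal coordinates on $P$. It is non-negative if $u$ is convex. The next lemma is a case of Stokes' formula for Lagerberg's forms \cite{Lag12}, \cite{CD12}. We use it as in the comparison principle of Bedford and Taylor \cite{BT82}.

\begin{lem}\label{stokes}
If $u=u'$ outside a compact subset of $B_R$, then $\mu_u(B_R)=\mu_{u'}(B_R)$.
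\end{lem}
\begin{proof}
View $\xi\in\bigwedge^d\R^n$ as a constant $d$-form on $\R^n$, and choose a primitive $\alpha(\xi)$ depending linearly on $\xi$. On $P$, the measure $\mu_u$ is given by the form $m_P(\nabla u)^*\xi_P$. The form $\beta(\xi):=(\nabla u)^*\alpha(\xi)-(\nabla u')^*\alpha(\xi)$ has compact support in $B_R$. By \eqref{bal},
\[\mu_u(B_R)-\mu_{u'}(B_R)=\sum_P\int_Pd\beta(m_P\xi_P)=\sum_Q\int_Q\beta\Big(\sum_{P\supset Q}\pm m_P\xi_P\Big)=0.\qedhere\]
\end{proof}

\begin{prp}\label{volume}
If $\liminf_{R\to\infty}R^{-d}\Vol_X(R)<\infty$, then for almost every $a\in\R^n$ all the slices $T_I(a)$ are finite.
\end{prp}
\begin{proof}
For $R\geq3$, put
$$\psi(w):=\sum_{i=1}^n\sqrt{1+w_i^2},\qquad q(w):=4n\Big(\frac{\|w\|^2}{R}-\frac R2\Big).$$
Then $\psi>q+1$ on $B_{R/2}$, and $q\geq2n\|w\|>\psi+1$ outside $B_R$. Let $M(s,t)$ be a smooth convex function, non-decreasing in each variable, which equals $\max(s,t)$ when $|s-t|\geq1$. The function $u:=M(\psi,q)$ is convex. By Lemma \ref{stokes},
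$$\mu_\psi(B_{R/2})\leq\mu_u(B_R)=\mu_q(B_R)=(8n/R)^d\Vol_X(R).$$
Hence $\mu_\psi(\R^n)<\infty$.

Let $\pi_I\colon\R^n\to\R^I$ be the projection, and $\xi_{P,I}\in\Z$ the $I$-th coordinate of $\xi_P$. The Jacobian of $\pi_I|_P$ is $|\xi_{P,I}|/\|\xi_P\|$. The Cauchy--Binet formula and a change of variables give
$$\mu_\psi(\R^n)=\sum_I\int_{\R^I}\Big(\sum_{P:\ b\in\pi_I(P)}m_P|\xi_{P,I}|\Big)\prod_{i\in I}(1+b_i^2)^{-3/2}\,db .$$
So for almost every $b\in\R^I$, the fiber $\pi_I^{-1}(b)$ meets only finitely many cells with $\xi_{P,I}\neq0$, each in one point. The countably many other cells have images of measure zero.
\end{proof}

\section{Proof of the main theorem}

It remains to treat curve sections. We prove a stronger statement, in which $X$ need only be defined near the curves. The argument bounds a Hilbert function, in the manner of Andreotti's work on pseudoconcave spaces \cite{And63} and Hartshorne's work on ample normal bundles \cite{Har68}. It may also be compared with the classical theorem on separately algebraic functions \cite{BM48}.

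\begin{dfn}
A closed subset of $\R^n$ is \emph{tame} if there are $n$ rational affine hyperplanes with linearly independent normals, each of which meets it in a bounded set.
\end{dfn}

A finite union of segments and half-lines is tame. By Theorem \ref{fan}, a closed subvariety of $\T$ of pure dimension one is algebraic if its tropicalization lies in a tame set.

\begin{thm}\label{curves}
Let $\Omega\subset\R^n$ be open, $X\subset\Trop^{-1}(\Omega)$ an irreducible closed subvariety of dimension $d\geq1$, and $a$ a regular point of $T:=\Trop(X)$. Suppose that the tangent space at $a$ has a basis consisting of vectors $v$ with the following property:
\begin{enumerate}
\item[$(*)$] over some complete extension of $K$, there is a closed algebraic subvariety $Y\subset\G_m^n$ of pure codimension $d-1$ such that the connected component $G$ of $a$ in $T\cap\Trop(Y)$ is a tame closed subset of $\R^n$, has dimension one near $a$, and contains a segment leaving $a$ in the direction $v$.
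\end{enumerate}
Then $X$ is contained in an algebraic subvariety of $\G_m^n$ of dimension $d$.
\end{thm}

Note that $T$ is locally polyhedral in $\Omega$, with rational tangent spaces \cite[Section 5]{Gub07}. By Lemma \ref{zdim}, it suffices to prove that $\zdim(X\cap\Trop^{-1}(a))\leq d$ after a base extension. From here on we only use that $X$ has pure dimension $d$. We may thus assume that $K$ is algebraically closed, that $\val(K^\times)=\R$, and that the varieties $Y$ attached to the basis vectors are defined over $K$. After a translation and a monomial change of coordinates, $a=0$ and the tangent space is $\R^d\times\{0\}$.

Put $\U:=\Trop^{-1}(0)$. For a closed subvariety $Z\subset\U$, let $\ini(Z)\subset\G^n_{m,k}$ be its image under reduction. As $\widetilde Z\to\G^n_{m,k}$ is finite, $\ini(Z)$ is closed, and it has pure dimension $e$ if $Z$ has. Its $k$-points lift to $Z(K)$. In particular, $\ini$ commutes with products. Let $H:=\G^d_{m,k}\times\{1\}$, and fix an irreducible component $Z$ of $X\cap\U$. We have to show that $\zdim Z\leq d$.

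\begin{lem}\label{coset}
The variety $\ini(Z)$ is a finite union of cosets of $H$.
\end{lem}
\begin{proof}
Choose $\varepsilon>0$ such that $[-2\varepsilon,2\varepsilon]^n\subset\Omega$ and $T$ agrees with $\R^d\times\{0\}$ in this cube. Let $X'$ be the part of $X$ over $[-\varepsilon,\varepsilon]^n$, and $U\subset(\G_m^d)^{\an}$ the preimage of $[-\varepsilon,\varepsilon]^d$. The affinoid space $X'$ is Zariski closed in the product of $U$ with $n-d$ open annuli. So $X'\to U$ has no boundary, and is finite \cite[Corollary 2.5.13]{Ber90}.

For $j>d$, we have $|x_j|=1$ on $X'$. Hence $x_j$ satisfies a monic equation whose coefficients are Laurent series bounded by $1$ on $U$. In such a series, every non-constant term has a coefficient of absolute value less than $1$. Therefore, on $\ini(Z)$, the coordinate $x_j$ satisfies a monic equation with coefficients in $k$. So $\ini(Z)$ lies in finitely many cosets of $H$, and it has pure dimension $d$.
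\end{proof}

After a translation by a point of $\U(K)$, we may assume that $H$ is a connected component of $\ini(Z)$.

For the next two lemmas, fix one basis vector $v$, with $Y$ and $G$ as in $(*)$. Put $Y_0:=Y^{\an}\cap\U$ and $W:=\ini(Y_0)$. The tropicalization of $W$ for the trivial valuation is the star of $\Trop(Y)$ at $0$; see \cite[Section 2.2]{OP13}. So $\Trop(W)\cap\Trop(H)$ is a finite union of rational rays, one of which contains $v$. We rescale $v$ to be a primitive vector of $\Z^d$.

Let $F\in k[x_1^{\pm1},\dots,x_d^{\pm1}]$ be non-zero and square-free, with zero set $V(F)\subset H$. Put
$$\wid_v(F):=\max_u\langle u,v\rangle-\min_u\langle u,v\rangle,$$
where $u$ runs over the exponents of $F$. Let $\nu(x,y):=xy^{-1}$, and let $\delta(F)$ be the sum of the degrees of $\nu\colon V(F)\times W\to\G^n_{m,k}$ on the dominant irreducible components.

\begin{lem}\label{width}
We have $\wid_v(F)\leq\delta(F)$.
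\end{lem}
\begin{proof}
Let $k'$ be the function field of $\G^n_{m,k}$, and $t$ the tautological $k'$-point. The generic fiber of $\nu\colon H\times W\to\G^n_{m,k}$ is the reduced curve $B:=H_{k'}\cap tW_{k'}$, and $\delta(F)=\dim_{k'}\cO(B)/(F)$. By a theorem of Osserman and Payne \cite[Theorem 1.1]{OP13}, a point near which two tropicalizations meet in the expected dimension lies in the tropicalization of the intersection. Hence $v\in\Trop(B)$.

Let $P$ run over the finitely many points at infinity of the regular projective model of $B$, and put $v_P:=(\ord_Px_1,\dots,\ord_Px_d)$. Then $\sum_P\deg(P)v_P=0$, and some $v_P$ is a positive integer multiple of $v$.

The group $H(k)$ acts on the first factor of $H\times W$, compatibly with its action on $\G^n_{m,k}$. So it permutes the valuations $\ord_P$. Being divisible, it fixes each of them. The subspaces $\{\ord_P\geq j\}$ of $\cO(H)$ are therefore stable under $H(k)$, and hence are spanned by monomials. This gives $\ord_PF=\min_u\langle u,v_P\rangle$. For any exponent $u_0$ of $F$, we get
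$$\delta(F)=-\sum_P\deg(P)\ord_PF=\sum_P\deg(P)\big(\langle u_0,v_P\rangle-\min_u\langle u,v_P\rangle\big).$$
All the terms on the right are non-negative. Take $u_0$ maximizing $\langle u_0,v\rangle$.
\end{proof}

Let $\cA_e$ be the space of Laurent polynomials over $K$ with exponents in $[-e,e]^n$. Suppose that $g\in\cA_e$ does not vanish identically on $Z$. Then $Z_g:=Z\cap V(g)$ is empty or of pure dimension $d-1$. Hence
$$H\cap\ini(Z_g)=V(F_g)$$
for a non-zero square-free Laurent polynomial $F_g$.

\begin{lem}\label{bezout}
There is a constant $c$, independent of $e$ and $g$, such that $\delta(F_g)\leq ce$.
\end{lem}
\begin{proof}
Let $\eta$ be the Gauss point of $\U$, $L:=\cH(\eta)$, and $t\in\U(L)$ the tautological point. The fiber of $\nu\colon X\times Y^{\an}\to\T$ over $\eta$ is $X_L\cap tY_L^{\an}$. It is empty or of pure dimension one, and lies over $T\cap\Trop(Y)$. Let $C$ be its part over $G$. Since $G$ is open in $T\cap\Trop(Y)$ and closed in $\R^n$, the set $C$ is Zariski closed in $\T_L$. Since $G$ is tame, $C$ is algebraic. By B\'ezout's theorem, the zeros of $g$ on those components of $C$ on which $g$ is not identically zero have total degree over $L$ at most $2ne\deg C$. Put $c:=2n\deg C$.

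The fiber of $Z\times Y_0$ over $\eta$ is contained in $C$, and is empty or of pure dimension one. The zero set of $g$ in it is the fiber of $Z_g\times Y_0$, which has dimension at most zero. So each point $z$ of the latter fiber is among the zeros just counted, and
$$\sum_z[\cH(z):L]\leq ce .$$

For each dominant component $\Xi$ of $V(F_g)\times W$, choose a point $z\in Z_g\times Y_0$ reducing to the generic point of $\Xi$. Then $\nu(z)$ reduces to the generic point of $\G^n_{m,k}$, so $\nu(z)=\eta$. The residue field of $L$ is $k'$, and that of $\cH(z)$ contains $k(\Xi)$. Hence $[\cH(z):L]\geq[k(\Xi):k']$. Summing over $\Xi$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Apply Lemmas \ref{width} and \ref{bezout} to each basis vector. We obtain a constant $c'$ such that, for every $g\in\cA_e\setminus I(Z)$, the Laurent polynomial $F_g$ is a monomial times a polynomial of degree at most $c'e$ in each variable.

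Take a subset $\Lambda\subset k^\times$ with $\lfloor c'e\rfloor+1$ elements, and lift each point of the grid $\Lambda^d\subset H(k)$ to a point of $Z(K)$. If some $g\in\cA_e\setminus I(Z)$ vanished at all these lifts, then $F_g$ would vanish on $\Lambda^d$, which is impossible by the degree bound. Therefore
$$\dim_K\cA_e/(\cA_e\cap I(Z))\leq(c'e+1)^d$$
for all $e$. Hence $\zdim Z\leq d$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Closures commute with analytification \cite[Proposition 3.4.4]{Ber90}. So $X$ is algebraic if and only if $X\cap\T$ is, and we may assume that $X\subset\T$.

If $X$ is algebraic, then $T$ is a finite weighted polyhedral complex \cite[Theorem 3.3.5]{MS15}, and (4) follows. Moreover, a general rational affine subspace of codimension $d-1$ through a regular point $a$ meets every cell in dimension at most one. Taking $d$ such subspaces gives (2).

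Condition (4) implies (3) by Proposition \ref{volume}. Condition (3) implies (1) by Theorem \ref{fan} for the fan of coordinate orthants. Finally, (2) implies (1) by Theorem \ref{curves} and Lemma \ref{descent}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $a$ be the given regular point, with tangent space $V$. A general rational affine subspace through $a$ of codimension $d-2$ in $H_j$ cuts out a finite curve section. The directions of these sections at $a$ span the hyperplane of $V$ parallel to $H_j$. The two hyperplanes so obtained span $V$, so (2) holds.

(ii) For $i\in I_0$, put $J:=I_0\setminus\{i\}$ and $A_i:=\{w\mid w_j=a_j\text{ for }j\in J\}$. The set $T\cap A_i$ meets the hyperplane $w_j=a_j$ in a bounded set for $j\notin J$, and misses the hyperplane $w_j=a_j+1$ for $j\in J$. So it is tame. Near the given regular point, the sets $T\cap A_i$ are $d$ lines with independent directions. Apply Theorem \ref{curves} and Lemma \ref{descent}.
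\end{proof}

\section{Examples of non-algebraic analytic subvarieties}

Let $1\leq d<n$. Choose $\alpha_j\in K$ such that $r_j:=\log|\alpha_j|$ satisfies $r_1>0$ and $r_{j+1}\geq2r_j$, and put $g(z):=\prod_{j\geq1}(1-z/\alpha_j)$.

\begin{exa}\label{ex1}
Let $X\subset\T$ be defined by
$$x_1\cdots x_d=x_{d+1}\,g(x_{d+1}),\qquad x_{d+2}=\dots=x_n=1 .$$
It is irreducible of dimension $d$. It is not algebraic, since the non-constant function $x_{d+1}$ omits infinitely many values. In the half-space $w_{d+1}>-r_1$, the set $T$ agrees with the linear space
$$w_1+\dots+w_d=w_{d+1},\qquad w_{d+2}=\dots=w_n=0 .$$
Thus $0$ is a regular point, and the hyperplane $w_{d+1}=0$ meets $T$ transversally in a linear space of dimension $d-1$. That space is spanned by lines which are finite curve sections. So neither one hyperplane nor $d-1$ independent curves suffice.

Now take a general $a$ near $0$. The slice $T_I(a)$ is empty unless $I\subset\{1,\dots,d+1\}$. In that case it contains a regular point as in Corollary \ref{cor} (ii), and it consists of this point alone if $d+1\in I$. So all the slices are finite except the one for $I=\{1,\dots,d\}$. Permuting the coordinates, we see that no slice can be omitted from Theorem \ref{main} (3) or from Corollary \ref{cor} (ii).
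\end{exa}

\begin{exa}\label{ex2}
On $(\G_m^2)^{\an}$, put $s:=x+x^{-1}+y+y^{-1}$ and $f:=g(s)-cx$, where $0<|c|<|\alpha_1|^{-1}$. At the monomial point over $w$, we have
$$\log|f|=\sum_j\max(0,\|w\|_\infty-r_j).$$
The corner locus of this function is $\Trop(V(f))$; see \cite[Lemma 4.1]{Mik17}. It consists of the squares $\|w\|_\infty=r_j$, with multiplicity $1$, and of four diagonal half-lines, with multiplicity $j$ between the $j$-th and the $(j+1)$-st square. In particular, $V(f)$ is not algebraic. The function $s$ makes $V(f)$ a finite flat double cover of the irreducible curve $\{g\neq0\}\subset\A^{1,\an}$. So $V(f)$ has at most two irreducible components, and one of them, say $C$, is not algebraic.

Let $X:=C\times(\G_m^{d-1})^{\an}\times\{1\}\subset\T$. Since $\sum_{r_j\leq R}r_j\leq2R$, we have
$$\vol_d(T\cap B_R)=O(R^d),\qquad\Vol_X(R)=O\big(R^d\cdot\#\{j\mid r_j\leq R\}\big).$$
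So the weights in (4) are needed. Given any function $\omega(R)\to\infty$, a sufficiently sparse sequence $(r_j)$ gives $\Vol_X(R)=O(R^d\omega(R))$.
\end{exa}

We now prove Theorem \ref{avoid}. The idea is to push the unwanted intersection points to infinity by successive shears, as in Fatou--Bieberbach constructions in complex analysis \cite{RR88}. By a zero of a pair $f=(f_1,f_2)$ we mean a common zero, and we put $|f|:=\max(|f_1|,|f_2|)$. Let $\Gamma:=\Q\cdot\val(K^\times)$. We call a rational affine plane in $\R^n$ \emph{generic} if it lies in no hyperplane $\langle u,w\rangle=\gamma$ with $u\in\Z^n\setminus\{0\}$ and $\gamma\in\Gamma$.

\begin{lem}\label{bump}
Let $E$ be a finite union of generic rational two-dimensional affine planes. Let $P'\subset\R^n$ be compact, $\ell$ an integral linear form, and $P:=P'\cap\{\ell\leq b\}$. Suppose that the cap $P'\cap\{\ell\geq b\}$ meets at most one of the planes, and that every plane meets $\{\ell<b\}$. Then every pair $f$ of Laurent polynomials without zeros over $E\cap P$ is a uniform limit over $P$ of pairs of Laurent polynomials without zeros over $E\cap P'$.
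\end{lem}
\begin{proof}
We may assume that the cap meets one plane $E_1$. Then $\ell$ is not constant on $E_1$. Choose monomial coordinates $(z,y)=(z_1,\dots,z_{n-1},y)$ such that the level lines of $\ell$ on $E_1$ are parallel to the last coordinate axis. Write $f=y^{-e}(g_1,g_2)$ with $g_1,g_2\in K[z^{\pm1}][y]$. Add to $g_1$ a small multiple of a high power of $y$, and to $g_2$ a suitable small constant. In this way, we may assume that $g_1$ has positive degree in $y$ and leading coefficient in $K^\times$, and that $g_1,g_2$ are coprime. Then the ideal $(g_1,g_2)$ of $K[z^{\pm1}][y]$ contains a non-zero element $h$ of $K[z^{\pm1}]$.

The set $\Trop(V(h))$ lies in finitely many hyperplanes $\langle u,w\rangle=\gamma$ with $u\in\Z^n\setminus\{0\}$, $u_n=0$ and $\gamma\in\Gamma$. As $E_1$ is generic, they meet $E_1$ in finitely many level lines of $\ell$. So we can choose $b<b_1<b_2$ such that $f$ has no zero over $E\cap P'\cap\{\ell\leq b_2\}$, and $h$ has no zero over $E_1\cap\{b_1\leq\ell\leq b_2\}$. Choose a monomial $\chi=cz^u$, $c\in K^\times$, such that $\log|\chi|$ is a positive multiple of $\ell-b'$ for some $b'\in(b_1,b_2)$. Put
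$$f_N:=y^{-e}\big(g_1(z,y+\chi^N),\,g_2(z,y+\chi^N)\big).$$
Over $P'\cap\{\ell\leq b_1\}$, the pairs $f_N$ converge uniformly to $f$. So for large $N$ they have no zero over the part of $E$ in this set. Over $E\cap P'\cap\{b_1\leq\ell\leq b_2\}$, they have no zero because $h$ has none. Over $P'\cap\{\ell\geq b_2\}$, we have $|y+\chi^N|\to\infty$ uniformly. So for large $N$ the leading term of $g_1$ dominates, and $f_N$ has no zero there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{avoid}]
By Fubini's theorem, we may add the coordinate subspaces of codimension $d$ to the list. A $d$-dimensional algebraic subvariety dominates some coordinate quotient $\G_m^I$, and then its tropicalization surjects onto $\R^I$. So non-algebraicity will be automatic. Choose a rational linear subspace of dimension $d+2$ transversal to all the $V_i$, and work in the corresponding subtorus. This reduces us to the case $n=d+2\geq4$, where the $E_i:=a_i+V_i$ are planes. Put $E:=\bigcup_iE_i$.

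It suffices to find a pair $f$ of analytic functions on $\T$ which vanishes at some $K$-point and has no zero over $E$. Indeed, $V(f)$ has dimension at least $d$ at that point. Cutting it by coordinate hyperplanes through the point if necessary, we find an irreducible closed subvariety of dimension $d$ in it.

Fix $t\in K$ with $0<|t|<1$. To construct $f$, we may replace $K$ by the closure of the subfield generated by $t$, so that $\Gamma$ is countable. For almost all $(a_i)$, the planes $E_i$ are then generic, and any two of them have at most one common point, as $n\geq4$. Choose a large integer $e$ and $\rho>0$ such that, for $R_0:=e\val(t)$, every $E_i$ meets $B_{R_0}$ and the sets $E_i\setminus B_{R_0}$ have mutual distances greater than $\rho$. Put
$$f^{(0)}:=(t^{-e}x_1-1,\ x_2-1).$$
The set $\Trop(V(f^{(0)}))$ meets $\overline B_{R_0}$ only at $q:=(R_0,0,\dots,0)$, and $q\notin E$ by genericity. Put $R_j:=(R_0^2+j\theta)^{1/2}$, where $\theta>0$ is so small that $2\sqrt{2\theta}<\rho$ and $f^{(0)}$ has no zero over $E\cap\overline B_{R_1}$.

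Take polytopes $Q_j$ with rational facet normals such that $\overline B_{R_j}\subset Q_j\subset\overline B_{R_{j+1}}$. We pass from $Q_{j+1}$ to $Q_j$ by imposing the facet inequalities of $Q_j$ one at a time. This gives an exhaustion $Q_0=P_0\subset P_1\subset\cdots$ of $\R^n$ with $P_\kappa=P_{\kappa+1}\cap\{\ell_\kappa\leq b_\kappa\}$. Each cap is a convex subset of some shell $\overline B_{R_{j+2}}\setminus B_{R_j}$. So it has diameter at most $2\sqrt{2\theta}$, and meets at most one plane.

By Lemma \ref{bump}, we find successively pairs $f^{(\kappa)}$ of Laurent polynomials without zeros over $E\cap P_\kappa$ such that
$$|f^{(\kappa+1)}-f^{(\kappa)}|<2^{-\kappa-1}\min(1,\lambda_0,\dots,\lambda_\kappa)\quad\text{over }P_\kappa ,$$
where $\lambda_j>0$ is the minimum of $|f^{(j)}|$ over $E\cap P_j$. They converge to a pair $f$ of analytic functions on $\T$. Over $E\cap P_j$, we have $|f|=|f^{(j)}|>0$. Over $q$, we have $|f-f^{(0)}|<1$, so $f$ has a $K$-rational zero by Hensel's lemma.
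\end{proof}

\begin{rem}
The range of $d$ in Theorem \ref{avoid} cannot be enlarged. For $d=1$, arbitrary translates of the $n$ coordinate hyperplanes have a common point, so Theorem \ref{main} applies. For $d=n-1$, we have $X=V(f)$ for a Laurent series $f$ \cite[Remark 4.3]{Mik17}. If a line parallel to the $i$-th axis meets $T$ in a bounded set, then a single monomial of $f$ dominates along each end of the line, so the exponents of $x_i$ in $f$ are bounded. One such line for each $i$ forces $f$ to be a Laurent polynomial.
\end{rem}

\end{document}
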